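\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\Delta t}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}

\title{Optimal conditions on the data resolution for fully discrete mixed finite
element data assimilation schemes for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nudging for the Navier--Stokes equations, discretized by inf-sup stable
mixed finite elements, with or without grad-div stabilization, and by the implicit
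Euler, implicit BDF2 or semi-implicit BDF2 method. Let $\nu$ be the viscosity,
$\beta$ the nudging parameter, $H$ the resolution of the data, $c_I$ the
interpolation constant and $S$ the largest compression rate of the flow. On fine
enough computational meshes we prove uniform-in-time error bounds as soon as
$S(1/\beta+c_I^2H^2/\nu)<1$. The implicit methods need no restriction on the time
step, and for cell averages the bounds do not grow with $\beta$. We then prove that
the condition on $H$ is optimal. In two and three dimensions it is necessary up to a
constant, for every domain, every $L^2$-bounded observation operator of finite rank
and every $\beta$. In three dimensions the constant $1$ cannot be improved, and
beyond it there are pairs of smooth flows that no algorithm can tell apart.
\end{abstract}

\section{Introduction}

Nudging recovers a flow from coarse measurements by adding to the equations of
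motion a feedback term that pulls the computed velocity towards the data. Azouani,
Olson and Titi \cite{AOT} proved that the computed velocity converges exponentially
to the true one if the measurements are fine enough. A computational mesh can be
refined at will, but measurements usually cannot, so one wants to know how fine they
have to be. We answer this question for the fully discrete schemes of
Garc\'ia-Archilla and Novo \cite{GN}.

The reference solution satisfies
\begin{equation}\label{NS}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \dv u=0
\qquad\text{in }(0,\infty)\times\Omega,
\end{equation}
with $u=0$ on $\partial\Omega$, where $\Omega\subset\R^d$ is bounded and $d=2,3$. The
initial velocity is unknown. The data are $f$ and $I_Hu(t)$, where $I_H$ is an
observation operator of resolution $H$, and the schemes discretize
\begin{equation}\label{nudged}
\partial_tv-\nu\Delta v+(v\cdot\nabla)v+\nabla\tilde p=f-\beta I_H^*I_H(v-u),
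\qquad \dv v=0 .
\end{equation}
They use velocities of degree $r-1$ on a mesh of size $h$, a grad-div parameter
$\mu\ge0$, and a time integrator of order $q=1$ or $q=2$.

The main theorems of \cite{GN} bound the $L^2$ error, uniformly in time, by a
decaying term plus $O(\dt^q+h^r)$ if $\mu=0$. If $\mu>0$ the bound is
$O(\dt^q+h^{r-1})$, with constants independent of $\nu$. The hypotheses are
\begin{equation}\label{old}
\beta\ge 8L,\qquad c_I^2H^2\le \nu/(8L),
\end{equation}
where $c_I$ is the interpolation constant in \eqref{IH}. Here $L$ has the size of
$\|\nabla u\|_\infty+\|u\|_\infty^2/\nu$ if $\mu=0$, and of
$\|\nabla u\|_\infty+\|u\|_\infty^2/\mu$ if $\mu>0$. For BDF2 the time step must also
satisfy $\dt\lesssim1/\min(\beta,\nu/H^2)$, and all the bounds contain a term
$\beta^{1/2}h^r$. The experiments in \cite{GN} show convergence for $\nu=10^{-8}$ and
$H=1/16$, far outside \eqref{old}. One might therefore hope that no condition
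relating $H$ to $\nu$ is needed. We show that this is false, and we find the optimal
condition.

Let $S\le\|\nabla u\|_\infty$ be the supremum of the largest eigenvalue of
$-\frac12(\nabla u+\nabla u^T)$. Our results are the following.
\begin{enumerate}
\item On fine enough computational meshes, for every $\mu\ge0$, the error bounds hold
with \eqref{old} replaced by
\begin{equation}\label{new}
S\Big(\frac1\beta+\frac{c_I^2H^2}{\nu}\Big)<1
\end{equation}
(Theorems \ref{th:euler} and \ref{th:bdf2}). For the plain Galerkin method this
lowers the number of measurements from order $\nu^{-d}$ to order $\nu^{-d/2}$. The
time step is arbitrary for the implicit methods. For the semi-implicit one it is
either small, or arbitrary with $3\|\nabla u\|_\infty$ in place of $S$. For cell
averages the bounds do not grow with $\beta$ (Theorem \ref{th:beta}).
\item For every domain, every $\beta$ and every $L^2$-bounded observation operator of
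rank $O(H^{-d})$, there is a smooth steady flow with
$\|\nabla u\|_\infty H^2\le C\nu$ for which no such bound holds, whatever its
constants (Theorem \ref{th:nec}).
\item In three dimensions the constant $1$ in \eqref{new} is optimal
(Theorem \ref{th:sharp} and Corollary \ref{co:sharp}). In a periodic pipe this is
shown by one smooth flow that does not depend on $\nu$. Beyond the threshold, two
solutions with the same force and the same data can stay apart for all time.
\end{enumerate}

Let us place these results in the literature. The analysis in \cite{GN} extends the
semidiscrete one in \cite{GNT}; other fully discrete results are in \cite{IMT,LRZ}.
Diegel, Li and Rebholz \cite{DLR} obtained optimal-order bounds independent of
$\beta$, for divergence-free elements and operators $I_H$ determined by nodal values.
Their hypotheses amount to $H\lesssim\nu$ and $\dt\lesssim\nu$, and their bounds
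contain inverse powers of $\nu$. For sparser data, \cite{JLRY} shows that a single
assimilation step reduces the error. For the continuous problem \eqref{nudged}, the
sufficiency of \eqref{new} is the usual energy estimate. The point of Section
\ref{sec:schemes} is that discretization need not make this condition any stronger.

For damped periodic flows in two dimensions, Ilyin and Titi \cite{IT} gave bounds on
the number of determining modes that match the dimension of the attractor. We know of
no earlier necessary condition for nudging with an arbitrary observation operator.
Counting unstable modes does not give one, because a perturbation of low rank can
move many eigenvalues of a non-self-adjoint operator. Our examples use Vishik's
unstable vortex \cite{Vishik}, in the compactly supported form due to Albritton,
Bru\'e and Colombo \cite{ABC}, and the idea in \cite{ABC} of bending a vortex into a
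ring. Well separated copies of this vortex were used by Kostianko, Ilyin, Stone and
Zelik \cite{KISZ} to bound attractor dimensions from below. Turning a linear mode
into two solutions with the same force is Golovkin's trick, see \cite{DM}.

Section \ref{sec:prelim} fixes the notation and Section \ref{sec:schemes} contains
the error analysis. Section \ref{sec:sharp} proves optimality, and Section
\ref{sec:concl} states what remains open.

\section{Preliminaries and Notation}\label{sec:prelim}

We write $(\cdot,\cdot)$ for the $L^2$ inner product, $\|\cdot\|_j$ for the $H^j$
norm and $V=\{v\in H_0^1(\Omega)^d:\dv v=0\}$. Recall that
$\|\dv v\|_0\le\|\nabla v\|_0$ on $H^1_0(\Omega)^d$. The domain is a convex polygon
or polyhedron, or has a smooth boundary that the meshes match exactly, so that the
Stokes problem is $H^2\times H^1$ regular. In Section \ref{sec:pipe} we also use a
pipe with no-slip walls that is periodic along its axis. This changes none of the
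arguments.

We assume that, uniformly for $t\ge0$,
\begin{equation}\label{reg}
u\in W^{1,\infty},\quad u,u_t\in H^r,\quad p,p_t\in H^{r-1},\quad
\partial_t^ju\in L^2\quad(j\le q+1).
\end{equation}
We put $G=\sup_{x,t}|\nabla u|$, in the operator norm, and
$S=\sup_{x,t}\max_{|\xi|=1}(-\xi\cdot(\nabla u)\xi)$. Thus $0\le S\le G$.

The pair $(X_h,Q_h)$ is the Hood--Taylor element with velocities of degree $r-1$
($r\ge3$) or the mini-element ($r=2$), on quasi-uniform, shape-regular meshes
$\mathcal T_h$ with $h\le1$. We denote by $V_h\subset X_h$ the discretely
divergence-free subspace and by $\pi_h$ the $L^2$ projection onto $Q_h+\R$. For
$v\in V$, let $s_hv\in V_h$ satisfy $(\nabla(v-s_hv),\nabla\varphi)=0$ for all
$\varphi\in V_h$. Then (see \cite{FGJN})
\begin{align}
\|v-s_hv\|_0+h\|v-s_hv\|_1&\le Ch^j\|v\|_j,&&1\le j\le r,\label{sh}\\
\|\zeta-\pi_h\zeta\|_0&\le Ch^j\|\zeta\|_j,&&1\le j\le r-1.\label{pih}
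\end{align}
Suppose that $w\in X_h$ and that $\eta=u-w$ satisfies $\|\eta\|_0\le CNh^r$ with
$N\ge1$. Comparison with the Lagrange interpolant and inverse inequalities give
\begin{equation}\label{inv}
\|\eta\|_1\le CNh^{r-1},\qquad \|\eta\|_{L^3}\le CNh^{r-1/2},\qquad
\|\eta\|_\infty\le CNh^{r-d/2}.
\end{equation}
The convective form, defined on $H_0^1(\Omega)^d$, is
\begin{equation}\label{bh}
\begin{aligned}
b_h(v,y,\varphi)&=((v\cdot\nabla)y,\varphi)+\tfrac12(\dv v,y\cdot\varphi)\\
&=\tfrac12((v\cdot\nabla)y,\varphi)-\tfrac12((v\cdot\nabla)\varphi,y).
\end{aligned}
\end{equation}
As in \cite{GN}, the linear operator $I_H$ satisfies
\begin{equation}\label{IH}
\|I_Hv\|_0\le c_0\|v\|_0\quad(v\in L^2),\qquad
\|v-I_Hv\|_0\le c_IH\|\nabla v\|_0\quad(v\in H_0^1).
\end{equation}
We define
\[
a(v,\varphi)=\nu(\nabla v,\nabla\varphi)+\mu(\dv v,\dv\varphi)
+\beta(I_Hv,I_H\varphi),\qquad \en v^2=a(v,v),
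\]
and
\[
\Lambda=\Big(\frac1\beta+\frac{c_I^2H^2}\nu\Big)^{-1}.
\]
Condition \eqref{new} says that $S<\Lambda$. Since
$\|v\|_0\le\|I_Hv\|_0+c_IH\|\nabla v\|_0$, the Cauchy--Schwarz inequality gives
$\Lambda\|v\|_0^2\le\en v^2$. Hence
\begin{equation}\label{coerc}
[v]:=\max\big(\Lambda^{1/2}\|v\|_0,\ (\nu+\mu)^{1/2}\|\dv v\|_0\big)\le\en v,
\qquad \nu^{1/2}\|\nabla v\|_0\le\en v .
\end{equation}

We fix $\theta\in(0,1/2)$. In Sections \ref{sec:prelim} and \ref{sec:schemes}, the
positive constants $C$ and $c$ may depend on $\theta$, $\Omega$, $r$, $c_0$, the
regularity of the meshes and the norms in \eqref{reg}. They do not depend on $\nu$,
$\mu$, $\beta$, $H$, $h$, $\dt$ or $n$.

\section{Fully discrete schemes}\label{sec:schemes}

Let $t_n=n\dt$ and $u^n=u(t_n)$. Given any $u_h^0\in V_h$, the velocities
$u_h^n\in V_h$ satisfy, for all $\varphi\in V_h$,
\begin{multline}\label{scheme}
(d_tu_h^n,\varphi)+\nu(\nabla u_h^n,\nabla\varphi)+\mu(\dv u_h^n,\dv\varphi)
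+b_h(\tilde u_h^n,u_h^n,\varphi)\\
=(f^n,\varphi)-\beta(I_H(u_h^n-u^n),I_H\varphi).
\end{multline}
For the Euler method ($q=1$), $d_tv^n=(v^n-v^{n-1})/\dt$. For BDF2 ($q=2$) this
formula is used when $n=1$, and $d_tv^n=(3v^n-4v^{n-1}+v^{n-2})/(2\dt)$ when $n\ge2$.
For the two implicit methods $\tilde v^n=v^n$. For the semi-implicit BDF2 method
$\tilde v^1=v^0$ and $\tilde v^n=2v^{n-1}-v^{n-2}$. Solutions exist by Brouwer's
theorem, and the bounds below hold for every solution.

Our condition on the data is
\begin{equation}\label{C1}
S_*\le(1-2\theta)\Lambda,\qquad
S_*=\begin{cases}S&\text{(implicit methods)},\\
\min(3G,\ S+G^2\dt)&\text{(semi-implicit method)}.\end{cases}
\end{equation}

The terms $\|u\|_\infty^2/\nu$ and $\|u\|_\infty^2/\mu$ in \eqref{old} come from the
divergence term in $b_h$. The first lemma shows that this term is smaller by a factor
$h$ when the discrete incompressibility is used.

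\begin{lemma}\label{le:split}
Let $w\in X_h$ and $\eta=u^n-w$. For all $v,\varphi\in V_h$,
\[
|b_h(v,w,\varphi)-((v\cdot\nabla)u^n,\varphi)|\le\varepsilon\,[v]\,\en\varphi,\qquad
\varepsilon=C\Big(\frac h{\sqrt{\nu(\nu+\mu)}}
+\frac{\|\eta\|_\infty}{\sqrt{\nu\Lambda}}\Big).
\]
\end{lemma}
\begin{proof}
Since $v\in V_h$, the difference equals
$\frac12(\dv v,(I-\pi_h)(u^n\cdot\varphi))+b_h(v,\varphi,\eta)$. By \eqref{pih} and
Poincar\'e's inequality, the first term is at most
$Ch\|\dv v\|_0\|\nabla\varphi\|_0$. The second is at most
$\|\eta\|_\infty(\|v\|_0\|\nabla\varphi\|_0+\frac12\|\dv v\|_0\|\varphi\|_0)$. Now
apply \eqref{coerc}.
\end{proof}

Let $w(t)\in V_h$ be a comparison function, $\eta=u-w$ and $e^n=u_h^n-w^n$.
Subtracting \eqref{NS} from \eqref{scheme} gives, for $\varphi\in V_h$,
\begin{equation}\label{err}
(d_te^n,\varphi)+a(e^n,\varphi)+b_h(\tilde u_h^n,e^n,\varphi)
+b_h(\tilde e^n,w^n,\varphi)=(\sigma^n,\varphi)+\tau^n(\varphi),
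\end{equation}
where $\sigma^n=u_t(t_n)-d_tu^n+((u^n-\tilde u^n)\cdot\nabla)u^n$ and
\begin{align*}
\tau^n(\varphi)={}&(d_t\eta^n,\varphi)+a(\eta^n,\varphi)-(p^n,\dv\varphi)\\
&+b_h(\tilde\eta^n,u^n,\varphi)+b_h(\tilde u^n,\eta^n,\varphi)
-b_h(\tilde\eta^n,\eta^n,\varphi).
\end{align*}
We set
\[
\Theta=\Lambda^{-1/2}\sup_{n\ge q}\|\sigma^n\|_0
+\sup_{n\ge1}\ \sup_{\varphi\in V_h,\ \en\varphi=1}|\tau^n(\varphi)| .
\]
We also set $y_n=\Lambda^{1/2}\|e^n\|_0$ for the implicit methods, $y_n=[e^n]$ for the
semi-implicit one, and $y_{-1}=0$. In all cases
$\Lambda^{1/2}\|e^n\|_0\le y_n\le\en{e^n}$.

\begin{lemma}\label{le:energy}
Assume \eqref{C1}, and that $3\varepsilon\le\theta$ in Lemma \ref{le:split} for every
$w=w^n$. Then there is $\kappa\ge0$ with $3\kappa+\theta\le1$, and $\kappa=0$ for the
implicit methods, such that for $n\ge q$
\begin{equation}\label{energy}
(d_te^n,e^n)-\frac{\|e^n-\tilde e^n\|_0^2}{4\dt}+\frac{3\kappa+\theta}2\en{e^n}^2
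\le\kappa y_{n-1}^2+\frac\kappa2y_{n-2}^2+\frac{\Theta^2}{2\theta}.
\end{equation}
For $n=1<q$ the same holds with $(\sigma^1,e^1)$ added to the right-hand side.
\end{lemma}
\begin{proof}
We claim that, for some $\alpha,\kappa\ge0$ with $\alpha+3\kappa\le1-\theta$,
\begin{equation}\label{claim}
-b_h(\tilde e^n,w^n,e^n)\le\alpha\en{e^n}^2+\kappa(2y_{n-1}+y_{n-2})\en{e^n}
+\frac{\|e^n-\tilde e^n\|_0^2}{4\dt}.
\end{equation}
For the implicit methods, Lemma \ref{le:split} gives this with
$\alpha=S/\Lambda+\varepsilon$ and $\kappa=0$. For the semi-implicit method we have
$[\tilde e^n]\le2y_{n-1}+y_{n-2}$. The term $-((\tilde e^n\cdot\nabla)u^n,e^n)$ is at
most $G\|\tilde e^n\|_0\|e^n\|_0$, and it is also at most
\[
S\|e^n\|_0^2+G\|e^n-\tilde e^n\|_0\|e^n\|_0
\le(S+G^2\dt)\|e^n\|_0^2+\frac{\|e^n-\tilde e^n\|_0^2}{4\dt}.
\]
So we may take $(\alpha,\kappa)=(0,G/\Lambda+\varepsilon)$ or
$(\alpha,\kappa)=((S+G^2\dt)/\Lambda,\varepsilon)$. By \eqref{C1}, one of these
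satisfies $\alpha+3\kappa\le1-\theta$, which proves the claim.

Now take $\varphi=e^n$ in \eqref{err}, so that the third term vanishes. Use
\eqref{claim}, the bound $1-\alpha\ge3\kappa+\theta$, and
\begin{gather*}
\kappa(2y_{n-1}+y_{n-2})\en{e^n}\le\kappa y_{n-1}^2+\tfrac\kappa2y_{n-2}^2
+\tfrac{3\kappa}2\en{e^n}^2,\\
\Theta\en{e^n}\le\tfrac\theta2\en{e^n}^2+\tfrac1{2\theta}\Theta^2.
\end{gather*}
This gives \eqref{energy}.
\end{proof}

We use two comparison functions. Both are allowed for every $\mu\ge0$.
\begin{itemize}
\item[] \emph{Case I.} $w=s_hu$, and $N=1$.
\item[] \emph{Case II.} $w\in V_h$ is the Stokes projection, defined by
\begin{equation}\label{stokes}
\nu(\nabla\eta,\nabla\varphi)+\mu(\dv\eta,\dv\varphi)-(p,\dv\varphi)=0
\qquad(\varphi\in V_h),
\end{equation}
and $N=1+(1+\mu)/\nu$.
\end{itemize}
With $P=(\beta/\Lambda)^{1/2}\ge1$, the spatial error will be
\begin{equation}\label{Eh}
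\mathcal E_h=N\Big(P+\frac1\Lambda+\frac{1+Nh^{r-3/2}}{\sqrt{\nu\Lambda}}\Big)h^r+
\begin{cases}\dfrac{(1+\mu)h^{r-1}}{\sqrt{(\nu+\mu)\Lambda}}&\text{in Case I},\\[2ex]
0&\text{in Case II}.\end{cases}
\end{equation}

\begin{lemma}\label{le:trunc}
In both cases $\|\eta\|_0+\|\eta_t\|_0\le CNh^r$ and $\|\sigma^1\|_0\le C\dt$, and
\[
\Lambda^{-1/2}\Theta\le C(\Lambda^{-1}\dt^q+\mathcal E_h).
\]
\end{lemma}
\begin{proof}
In Case I the bound on $\eta$ is \eqref{sh}. In Case II let $z=w-s_hu$ and
$F=\mu\dv(u-s_hu)-(p-\pi_hp)$, so that $\|F\|_0\le C(1+\mu)h^{r-1}$ and
\[
\nu(\nabla z,\nabla\varphi)=(F-\mu\dv z,\dv\varphi)\qquad(\varphi\in V_h).
\]
Taking $\varphi=z$ shows that $\nu\|\nabla z\|_0$ and $\mu\|\dv z\|_0$ are at most
$\|F\|_0$. Let $\psi\in V$ solve $-\Delta\psi+\nabla\zeta=z$. Then
\begin{align*}
\|z\|_0^2&=(\nabla s_h\psi,\nabla z)-(\zeta-\pi_h\zeta,\dv z)\\
&=\nu^{-1}(F-\mu\dv z,\dv(s_h\psi-\psi))-(\zeta-\pi_h\zeta,\dv z)
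\le Ch\nu^{-1}\|F\|_0\|z\|_0 .
\end{align*}
This bounds $\eta$. The same argument, applied to $(u_t,p_t)$, bounds $\eta_t$.

Taylor's formula gives $\|\sigma^1\|_0\le C\dt$ and $\|\sigma^n\|_0\le C\dt^q$ for
$n\ge q$. In $\tau^n$ we have $\|d_t\eta^n\|_0\le2\sup_t\|\eta_t\|_0$ and
$\beta|(I_H\eta^n,I_H\varphi)|\le c_0\beta^{1/2}\|\eta^n\|_0\en\varphi$. The field
$\tilde u^n$ is solenoidal, so \eqref{bh} and \eqref{inv} give
\begin{gather*}
|b_h(\tilde\eta^n,u^n,\varphi)|+|b_h(\tilde u^n,\eta^n,\varphi)|
\le CNh^r\|\nabla\varphi\|_0,\\
|b_h(\tilde\eta^n,\eta^n,\varphi)|
\le C\|\tilde\eta^n\|_{L^3}\|\eta^n\|_1\|\nabla\varphi\|_0
\le CN^2h^{2r-3/2}\|\nabla\varphi\|_0 .
\end{gather*}
What is left of $\tau^n$ is the left-hand side of \eqref{stokes}. It vanishes in
Case II and equals $(F,\dv\varphi)$ in Case I. We conclude by \eqref{coerc}.
\end{proof}

By \eqref{inv}, the hypothesis $3\varepsilon\le\theta$ of Lemma \ref{le:energy} holds
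if the computational mesh satisfies
\begin{equation}\label{C2}
\frac h{\sqrt{\nu(\nu+\mu)}}+\frac{Nh^{r-d/2}}{\sqrt{\nu\Lambda}}\le c .
\end{equation}

\subsection{Implicit Euler method}

Here $2\dt(d_te^n,e^n)\ge\|e^n\|_0^2-\|e^{n-1}\|_0^2$, so \eqref{energy} gives
\[
(1+\theta\Lambda\dt)\|e^n\|_0^2\le\|e^{n-1}\|_0^2+\dt\,\Theta^2/\theta .
\]
By induction,
$\|e^n\|_0^2\le(1+\theta\Lambda\dt)^{-n}\|e^0\|_0^2+\Theta^2/(\theta^2\Lambda)$.
Together with Lemma \ref{le:trunc} and the triangle inequality, this proves our first
theorem.

\begin{theorem}\label{th:euler}
Assume \eqref{reg}, \eqref{IH}, \eqref{C1} and \eqref{C2}, in either Case I or Case
II. For every $\dt>0$ and $n\ge1$, the implicit Euler method satisfies
\[
\|u^n-u_h^n\|_0\le\frac{\|u^0-u_h^0\|_0}{(1+\theta\Lambda\dt)^{n/2}}
+C\big(\Lambda^{-1}\dt+\mathcal E_h\big).
\]
\end{theorem}

\subsection{Implicit and semi-implicit BDF2}

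Let $g_n=\frac14\|e^n\|_0^2+\frac14\|2e^n-e^{n-1}\|_0^2$. For $n\ge2$ we have the
standard identity
\[
\dt(d_te^n,e^n)=g_n-g_{n-1}+\tfrac14\|e^n-2e^{n-1}+e^{n-2}\|_0^2 ,
\]
whose last term absorbs the negative term in \eqref{energy}. Define
\[
\Phi_n=g_n+\dt\Big(\frac{3\kappa}2+\frac\theta4\Big)y_n^2
+\dt\Big(\frac\kappa2+\frac\theta8\Big)y_{n-1}^2 .
\]
Then \eqref{energy} yields
\[
\Phi_n+\frac{\theta\dt}8(y_n^2+y_{n-1}^2)\le\Phi_{n-1}+\frac{\dt\,\Theta^2}{2\theta}.
\]
Since $g_n\le\frac32(\|e^n\|_0^2+\|e^{n-1}\|_0^2)$ and $3\kappa+\theta\le1$,
\begin{equation}\label{Phi}
\frac\theta4(1+\Lambda\dt)\|e^n\|_0^2\le\Phi_n
\le\frac{3+\Lambda\dt}{2\Lambda}(y_n^2+y_{n-1}^2).
\end{equation}
Hence $(1+\gamma\dt)\Phi_n\le\Phi_{n-1}+\dt\,\Theta^2/(2\theta)$, where
\begin{equation}\label{gamma}
\gamma=\frac{\theta\Lambda}{12+4\Lambda\dt},
\end{equation}
and therefore
\begin{equation}\label{rec}
\Phi_n\le\frac{\Phi_1}{(1+\gamma\dt)^{n-1}}
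+\frac{2(3+\Lambda\dt)}{\theta^2\Lambda}\Theta^2 .
\end{equation}
For the first step we use
$2\dt(d_te^1,e^1)=\|e^1\|_0^2-\|e^0\|_0^2+\|e^1-e^0\|_0^2$ and
$(\sigma^1,e^1)\le\|e^1\|_0^2/(4\dt)+\dt\|\sigma^1\|_0^2$. Lemma \ref{le:energy} then
gives
\[
\tfrac14\|e^1\|_0^2+\tfrac\theta2\dt\,y_1^2\le\tfrac12\|e^0\|_0^2+\kappa\dt\,y_0^2
+\tfrac1{2\theta}\dt\,\Theta^2+\dt^2\|\sigma^1\|_0^2 .
\]
Thus $\Phi_1\le C(1+\Lambda\dt)\Lambda^{-1}(y_0^2+\Theta^2)+C\dt^4$. We insert this in
\eqref{rec}, divide by $1+\Lambda\dt$, and use \eqref{Phi} and Lemma \ref{le:trunc}.
We have proved the following result.

\begin{theorem}\label{th:bdf2}
Assume \eqref{reg}, \eqref{IH}, \eqref{C1} and \eqref{C2}, in either Case I or Case
II. For every $\dt>0$ and $n\ge1$, both BDF2 methods satisfy
\[
\|u^n-u_h^n\|_0\le\frac{CE_0}{(1+\gamma\dt)^{(n-1)/2}}
+C\big((1+\Lambda^{-1})\dt^2+\mathcal E_h\big),
\]
with $\gamma$ as in \eqref{gamma}. For the implicit method $E_0=\|u^0-u_h^0\|_0$. For
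the semi-implicit method
\[
E_0=\|u^0-u_h^0\|_0+((\nu+\mu)/\Lambda)^{1/2}\big(\|\dv u_h^0\|_0+Nh^{r-1}\big).
\]
\end{theorem}

\begin{remark}\label{re:regimes}
Let $r\ge3$ and $\nu\le1\le\Lambda$. If $\mu=1$ and $h\le c\nu^{1/2}$, then \eqref{C2}
holds in Case I and $\mathcal E_h\le C(\Lambda^{-1/2}h^{r-1}+Ph^r)$. If $\mu=0$ and
$h\le c\nu$, then \eqref{C2} holds in Case II and $\mathcal E_h=O(h^r)$. So for the
Galerkin method the requirement of a mesh size of order $\nu$ has moved from the
measurements to the computational mesh.
\end{remark}

\begin{remark}
Both theorems also hold if \eqref{C1} and \eqref{C2} are replaced by the conditions on
$\beta$ and $H$ in \cite{GN}, with no restriction on $\dt$. Indeed, the proof of Lemma
\ref{le:energy} only needs $S_*/\Lambda+\varepsilon\le1-\theta$, with $3\varepsilon$
for the semi-implicit method. It works equally well with $\nabla w^n$ in place of
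$\nabla u^n$ and $\varepsilon=\frac12\sup_n\|w^n\|_\infty((\nu+\mu)\Lambda)^{-1/2}$.
The conditions in \cite{GN} give $\Lambda\ge4(\|\nabla w^n\|_\infty+
\|w^n\|_\infty^2/(4\nu+4\mu))$ for the implicit methods, and at least six times this
lower bound for the semi-implicit one. So $\theta=1/4$ is admissible.
\end{remark}

\subsection{Large values of the nudging parameter}

The factor $P=(1+\beta c_I^2H^2/\nu)^{1/2}$ grows with $\beta$. As in \cite{DLR}, we
remove it by using a comparison function that reproduces the data. Let $\Omega$ be
polygonal or polyhedral, and let $I_H$ take cell averages on a quasi-uniform,
shape-regular simplicial mesh $\mathcal T_H$. Then $c_I$ is an absolute constant.

\begin{lemma}\label{le:lift}
If $\mathcal T_h$ refines $\mathcal T_H$ and $h\le cH$, there is a linear map
$\ell:V+V_h\to V_h$ such that $I_H\ell\eta=I_H\eta$ and
$\|\ell\eta\|_0+H\|\nabla\ell\eta\|_0\le C\|\eta\|_0$.
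\end{lemma}
\begin{proof}
Let $Y$ be the space of piecewise constant fields on $\mathcal T_H$ that are
orthogonal to the gradients of the continuous piecewise linear functions on
$\mathcal T_H$. These functions lie in $Q_h+\R$, so $I_H(V+V_h)\subset Y$. Given
$g\in Y$, let $(v,\zeta)\in V\times L^2$ solve
\[
(v,\varphi)+H^2(\nabla v,\nabla\varphi)-(\zeta,\dv\varphi)=(g,\varphi)
\qquad(\varphi\in H_0^1(\Omega)^d).
\]
Put $E^2=\|v\|_0^2+H^2\|\nabla v\|_0^2=(g,v)$, so that $E\le\|g\|_0$. We show that
$\|g\|_0\le CE$.

Let $\omega$ be one cell or two adjacent cells, and let $E_\omega$ be defined like $E$
with norms over $\omega$. For $\varphi\in H_0^1(\omega)^d$,
\begin{equation}\label{loc}
|(g,\varphi)+(\zeta,\dv\varphi)|\le CHE_\omega\|\nabla\varphi\|_0 .
\end{equation}
On each cell $K$ let $l$ be the affine function with gradient $g$ and with the same
mean as $\zeta$. By \eqref{loc} and the inf-sup condition on $K$,
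$\|\zeta-l\|_{L^2(K)}\le CHE_K$. Let $j_F$ be the jump of $l$ across an interior face
$F$, and let $\omega$ be the two cells that share $F$. Take for $\varphi$ the standard
extension to $\omega$ of $b_Fj_Fn_F$, where $b_F$ is the face bubble. Then
$\|\nabla\varphi\|_0\le CH^{-1/2}\|j_F\|_{L^2(F)}$, and integration by parts gives
\[
\int_Fb_Fj_F^2=(g,\varphi)+(\zeta,\dv\varphi)-(\zeta-l,\dv\varphi)
\le CH^{1/2}E_\omega\|j_F\|_{L^2(F)} .
\]
Thus $\sum_FH^{-1}\|j_F\|_{L^2(F)}^2\le CE^2$. Averaging $l$ at the vertices
\cite{KP} gives a continuous piecewise linear $\bar l$ with
$\|g-\nabla\bar l\|_0\le CE$. Since $g\perp\nabla\bar l$, we get $\|g\|_0\le CE$.

By \eqref{sh}, $(I_Hs_hv,g)\ge E^2-C(h/H)E\|g\|_0\ge c\|g\|_0^2$ if $h/H$ is small
enough. So $g\mapsto I_Hs_hv$ is an isomorphism of $Y$ with a uniformly bounded
inverse. Moreover $\|s_hv\|_0+H\|\nabla s_hv\|_0\le C\|g\|_0$. We define
$\ell\eta=s_hv$, where $g$ is chosen so that $I_Hs_hv=I_H\eta$.
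\end{proof}

\begin{theorem}\label{th:beta}
Under the hypotheses of Lemma \ref{le:lift}, Theorems \ref{th:euler} and
\ref{th:bdf2} hold with $P=(1+\mu/\nu)^{1/2}$ in \eqref{Eh}.
\end{theorem}
\begin{proof}
If $\beta c_I^2H^2\le\nu$, then $\beta/\Lambda\le2$ and there is nothing to prove.
Otherwise $\nu/H^2\le C\Lambda$, and we replace $w$ by $w+\ell\eta$. The bounds on
$\eta$ and $\eta_t$ in Lemma \ref{le:trunc} persist, and hence so does \eqref{inv}.
The nudging term in $\tau^n$ now vanishes. The only new terms are bounded by
\[
(\nu+\mu)^{1/2}\|\nabla\ell\eta\|_0\en\varphi
\le C(1+\mu/\nu)^{1/2}\Lambda^{1/2}Nh^r\en\varphi .\qedhere
\]
\end{proof}

In the first situation of Remark \ref{re:regimes}, the error is therefore a decaying
term plus $C(\dt^q+h^{r-1})$, with $C$ independent of both $\nu$ and $\beta$.

\subsection{The Lagrange interpolant}

Let $I_H$ be piecewise linear nodal interpolation on $\mathcal T_H$, and let
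$\mathcal T_h$ refine $\mathcal T_H$. The proofs of Theorems \ref{th:euler} and
\ref{th:bdf2} use the second inequality in \eqref{IH} only on $V_h$. There it holds
with $c_I^2=C(1+\log(H/h))$ if $d=2$ and $c_I^2=CH/h$ if $d=3$, by the discrete
Sobolev inequalities \cite{BX}. The first inequality in \eqref{IH} is used only to
bound $I_H\eta$. Since $\eta$ agrees at the nodes with the difference between the fine
Lagrange interpolant of $u$ and $w$, an inverse inequality gives
$\|I_H\eta\|_0\le C(H/h)^{d/2}Nh^r$. Both theorems therefore hold with these values of
$c_I$ and with $P$ multiplied by $(H/h)^{d/2}$.

\section{Optimality of the condition on the data}\label{sec:sharp}

Fix $u$, $\nu$, $\mu$, $\beta$ and $I_H$. We call a scheme \emph{uniformly convergent}
if there are a constant $C_*$ and a function $\epsilon(h,\dt)$, tending to zero as
$(h,\dt)\to0$, such that
\begin{equation}\label{UC}
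\sup_{n\ge0}\|u^n-u_h^n\|_0\le C_*\|u^0-u_h^0\|_1+\epsilon(h,\dt)
\end{equation}
for all $u_h^0\in V_h$ and all small $h$ and $\dt$. Both $C_*$ and $\epsilon$ may
depend on all the fixed data, so \eqref{UC} is much weaker than the bounds above. By
Theorems \ref{th:euler} and \ref{th:bdf2}, the three schemes are uniformly convergent
under \eqref{new}. From now on $I_H$ is bounded on $L^2$, and eigenvalue problems are
posed in complexified spaces.

\begin{lemma}\label{le:inst}
Let $u$ be a smooth steady solution. Suppose that $\re\lambda>0$ and that
$0\ne\phi\in V$ satisfies, for all $\varphi\in V$,
\begin{equation}\label{eig}
\lambda(\phi,\varphi)+\nu(\nabla\phi,\nabla\varphi)+\beta(I_H\phi,I_H\varphi)
+((u\cdot\nabla)\phi+(\phi\cdot\nabla)u,\varphi)=0 .
\end{equation}
Then none of the three schemes is uniformly convergent, for any $\mu\ge0$.
\end{lemma}
\begin{proof}
By Stokes regularity $\phi\in H^2$, with a pressure in $H^1$. We may assume that
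$\re\phi\ne0$, so that $\psi(t)=\re(e^{\lambda t}\phi)$ is unbounded in $L^2$. For
$0<\delta\le1$, the field $v=u+\delta\psi$ solves \eqref{nudged} with the extra force
$\delta^2(\psi\cdot\nabla)\psi$. Fix $t^*>0$, and take $w=s_hv$ and $u_h^0=w(0)$. In
the rest of the proof, $C$ depends on $t^*$ and on the fixed data, but not on
$\delta$, $h$ or $\dt$.

The error $e^n=u_h^n-w^n$ satisfies \eqref{err} with $v$ in place of $u$ and with the
extra force. For $t_n\le t^*+1$, \eqref{sh} and \eqref{pih} bound the right-hand side
by $C(\delta^2+h+\dt)\|\nabla\varphi\|_0$. Also
$\|w\|_\infty+\|\nabla w\|_{L^3}\le C\|v\|_2$, so \eqref{bh} gives
$|b_h(\tilde e^n,w^n,e^n)|\le C\|\tilde e^n\|_0\|\nabla e^n\|_0$. Take $\varphi=e^n$
and absorb $\|\nabla e^n\|_0$ in the viscous term. For small $\dt$, the discrete
Gronwall lemma gives $\|e^n\|_0\le C(\delta^2+h+\dt)$.

If \eqref{UC} held, we would have
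\[
\delta\|\psi(t_n)\|_0\le C_*\delta\|\psi(0)\|_1+\epsilon(h,\dt)+C(\delta^2+h+\dt).
\]
Let $h,\dt\to0$ with $t_n\to t^*$, divide by $\delta$, and let $\delta\to0$. We obtain
$\|\psi(t^*)\|_0\le C_*\|\psi(0)\|_1$ for every $t^*$, a contradiction.
\end{proof}

\subsection{Arbitrary observations}

We shall place an unstable vortex where the observations can hardly see it. The next
lemma is the tool that keeps it unstable.

\begin{lemma}\label{le:pers}
Let $K(\lambda)$, $\re\lambda>0$, be a holomorphic family of compact operators on a
Hilbert space. Suppose that $I-K(\lambda)$ is invertible for some $\lambda$ but not
for all. Then there are a closed disc $\Gamma$ in the half-plane and $\epsilon_0>0$
with the following property. If $K'$ is another holomorphic compact family and
$\|K'-K\|\le\epsilon_0$ on $\Gamma$, then $I-K'(\lambda)$ has a nontrivial kernel for
some $\lambda\in\Gamma$.
\end{lemma}
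\begin{proof}
By the analytic Fredholm theorem we can choose $\Gamma$ so that $I-K$ is singular at
its centre and $\|(I-K)^{-1}\|\le M$ on $\partial\Gamma$. Let $\epsilon_0=1/(3M)$. Then
$\|(I-K')^{-1}\|\le3M/2$ on $\partial\Gamma$. If $I-K'$ were invertible throughout
$\Gamma$, the maximum principle would give the same bound at the centre. A Neumann
series would then invert $I-K$ there.
\end{proof}

We shall also use a standard consequence of weak compactness:
\begin{quote}
$(*)$\quad If $K_j(\lambda_j)g_j\to K(\lambda)g$ strongly whenever
$\lambda_j\to\lambda$ and $g_j\rightharpoonup g$, then $K_j\to K$ in norm, locally
uniformly in $\lambda$.
\end{quote}

Let $\nu=1$. For a domain $O\subset\R^d$, let $V(O)$ be the $H^1$ closure of the
smooth, compactly supported solenoidal fields. For $\re\lambda>0$ and
$F\in L^2(O)^{d\times d}$, define $v=R_O(\lambda)F\in V(O)$ by
\begin{equation}\label{res}
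\lambda(v,\varphi)+(\nabla v,\nabla\varphi)=(F,\nabla\varphi)\qquad(\varphi\in V(O)).
\end{equation}
Then $\|v\|_1\le\|F\|_0/\min(1,\re\lambda)$. Let $U$ be smooth and solenoidal, with
support in a smooth bounded open set $B\subset O$. Put
\[
M_Ug=U\otimes g+g\otimes U,\qquad K_O(\lambda)g=(R_O(\lambda)M_Ug)|_B .
\]
This is a holomorphic family of compact operators on $L^2(B)^d$, and it tends to zero
as $\lambda\to+\infty$. Problem \eqref{eig} in $O$, with $u=U$ and $\beta=0$, has a
nonzero solution if and only if $I-K_O(\lambda)$ has a nontrivial kernel. If this
happens for some $\lambda$ with $\re\lambda>0$, we say that $U$ is \emph{unstable} in
$O$.

The next lemma is a viscous version of the vortex ring construction in \cite{ABC}.

\begin{lemma}\label{le:bend}
Let $D=\R^2$ and $k=0$, or let $D\subset\R^2$ be smooth and bounded and $k>0$. Let
$U\in C_c^\infty(D)^2$ be solenoidal. Suppose that the flow $(U,0)$ in $D\times\R$ has
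an unstable eigenfunction $v(y)e^{ikx_3}$ with $v\in H_0^1(D)^3$. Let $O_R$ be the set
of points with cylindrical coordinates $(R+y_1,\vartheta,y_2)$, $y\in D$, with
$O_R=\R^3$ if $D=\R^2$. Let $U_R$ be the axisymmetric field with radial and axial
components $U/\chi$, where $\chi=1+y_1/R$.

If $R$ is large and $m=kR$ is an integer, then $U_R$ is unstable in $O_R$, with an
eigenfunction whose cylindrical components are proportional to $e^{im\vartheta}$.
\end{lemma}
\begin{proof}
Rotation invariance lets us restrict \eqref{res} to fields with this angular
dependence. We identify such a field with its radial, axial and azimuthal profiles
$v=(v_1,v_2,v_3)(y)$. Up to a constant the volume element is $\chi\,dy$. On bounded
sets the gradient is $(\partial_1v,\partial_2v,ikv+O(|v|/R))$. Incompressibility reads
\[
\partial_1(\chi v_1)+\partial_2(\chi v_2)+ikv_3=0,
\]
so that $U_R$ is solenoidal. Fix a smooth bounded $B\Subset D$ containing the support
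of $U$. We obtain compact families $K_R(\lambda)$ on $L^2(B)^3$, and a family
$K_\infty(\lambda)$ for the straight problem.

Let $R\to\infty$, $\lambda_R\to\lambda$ and $g_R\rightharpoonup g$, and let $v_R$ be
the corresponding solutions of \eqref{res}. On every bounded set, $v_R$ is eventually
bounded in $H^1$ by a constant independent of the set. So every local weak limit $v$
lies in $H_0^1(D)^3$ and satisfies $\partial_1v_1+\partial_2v_2+ikv_3=0$. If
$\varphi\in C_c^\infty(D)^3$ satisfies this constraint, then
$(\varphi_1/\chi,\varphi_2/\chi,\varphi_3)$ is an admissible test function for $v_R$.
Passing to the limit, we see that $v$ is the unique solution of the straight problem.
By Rellich's theorem, $K_R(\lambda_R)g_R\to K_\infty(\lambda)g$ strongly. Now apply
$(*)$ and Lemma \ref{le:pers}.
\end{proof}

\begin{lemma}\label{le:block}
For $d=2,3$ there is a solenoidal $U\in C_c^\infty(\R^d)^d$ that is unstable in $\R^d$.
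\end{lemma}
\begin{proof}
By Lemma \ref{le:bend} it suffices to treat $d=2$. This case also appears in
\cite{KISZ}; we derive it from \cite[Theorem 2.1 and Proposition 2.2]{ABC}. Those
results give $m\ge2$ and a smooth, compactly supported circular flow $U_0$ such that
$-U_0\cdot\nabla-Q$ has an eigenvalue with positive real part on the space $L^2_m$ of
$m$-fold symmetric vorticities. Here $Q\omega=\phi\cdot\nabla\curl U_0$, where $\phi$
is the $m$-fold symmetric velocity with vorticity $\omega$. The operator $Q$ is compact
on $L^2_m$ \cite[Section 2.2]{ABC}.

The operators $T_\delta=(\lambda+U_0\cdot\nabla-\delta\Delta)^{-1}$, $\delta\ge0$, have
norm at most $1/\re\lambda$. For $g\in C_c^\infty$, the function $T_0g$ is smooth with
compact support, and $T_\delta g-T_0g=\delta T_\delta\Delta T_0g$. So $T_\delta\to T_0$
strongly and $T_\delta Q\to T_0Q$ in norm, locally uniformly in $\lambda$. By Lemma
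\ref{le:pers}, for small $\delta>0$ there are $\omega\ne0$ and $\lambda$ with
$\re\lambda>0$ such that
$\lambda\omega+U_0\cdot\nabla\omega+Q\omega=\delta\Delta\omega$.

Set $U=U_0/\delta$. The field $\phi'=R_{\R^2}(\lambda/\delta)M_U\phi\in V(\R^2)$ has
vorticity $\omega$. So $\phi'-\phi$ is constant, and it is zero by symmetry. Hence
$\phi$ is an unstable eigenfunction for $U$.
\end{proof}

\begin{theorem}\label{th:nec}
For every $\Omega$ there is $J_0$ with the following property. Let $J\ge J_0$ and
$H_J=(|\Omega|/J)^{1/d}$. Let $I_H$ be any bounded operator on $L^2(\Omega)^d$ of rank
at most $J$, and let $\nu,\beta>0$. Then there is a steady solution
$u\in C_c^\infty(\Omega)^d$ of \eqref{NS}, with $p=0$ and a smooth force, such that
\[
\|\nabla^ju\|_\infty\le C_j\,\nu H_J^{-j-1}\qquad(j\ge0),
\]
and for which none of the three schemes is uniformly convergent, for any $\mu\ge0$.
The constants $C_j$ depend only on $j$ and $d$.
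\end{theorem}
\begin{proof}
Take $U$ from Lemma \ref{le:block}, with support in a ball $B$ centred at the origin.
Take $\Gamma$ and $\epsilon_0$ from Lemma \ref{le:pers} for $K=K_{\R^d}$, and let
$\Gamma'$ be a larger concentric closed disc in the half-plane. In this proof the
constants depend only on these choices.

There is $L$, larger than the radius of $B$, such that
\begin{equation}\label{far}
\|K_O-K\|\le\epsilon_0/2\ \text{ on }\Gamma\qquad\text{whenever }O\supset B(0,L).
\end{equation}
Indeed, let $O_j\supset B(0,j)$, $\lambda_j\to\lambda$ and $g_j\rightharpoonup g$. The
fields $R_{O_j}(\lambda_j)M_Ug_j$, extended by zero, are bounded in $V(\R^d)$, and
their weak limits solve \eqref{res} in $\R^d$. Rellich's theorem and $(*)$ give
\eqref{far}.

Let $\ell=c_*H_J$, with $c_*\le1$ to be chosen. Measure lengths in units of $\ell$ and
time in units of $\ell^2/\nu$. The viscosity becomes $1$ and the domain becomes
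$O=\Omega/\ell$, with $|O|=J/c_*^d$. The nudging term becomes
$(\mathcal I\phi,\mathcal I\varphi)$, where $\mathcal I$ has rank at most $J$. If $J_0$
is large, then $O$ contains at least $J/(4Lc_*)^d$ disjoint balls $B(x_i,L)$.

Let $R'(\lambda)$ be defined by \eqref{res} with $(\mathcal Iv,\mathcal I\varphi)$
added to the left-hand side. This term is nonnegative for $\varphi=v$, so $R'$ obeys
the same bound as $R_O$, whatever the size of $\mathcal I$. The difference $W=R'-R_O$
has rank at most $J$, because $WF$ is determined by $\mathcal IR'F$. Its
Hilbert--Schmidt norm, as an operator between $L^2$ spaces, therefore satisfies
$\|W\|_{HS}^2\le CJ$ on $\Gamma'$. Let $\chi_i$ denote restriction to $x_i+B$. These
sets are disjoint, so
\[
\sum_i\int_{\partial\Gamma'}\|\chi_iW(\lambda)\|_{HS}^2\,|d\lambda|\le CJ .
\]
For some $i$ the integral is at most $Cc_*^d$. Cauchy's formula then gives
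$\|\chi_iW\|\le Cc_*^{d/2}$ on $\Gamma$.

Translate $x_i$ to the origin and put $K'(\lambda)=\chi_iR'(\lambda)M_U$. If $c_*$ is
small enough, \eqref{far} shows that $\|K'-K\|\le\epsilon_0$ on $\Gamma$. By Lemma
\ref{le:pers}, $K'(\lambda)g=g$ for some $g\ne0$ and $\lambda\in\Gamma$. Then
$R'(\lambda)M_Ug$ solves the rescaled problem \eqref{eig}. In the original variables
the flow is $u(x)=\nu\ell^{-1}U(x/\ell-x_i)$. It solves \eqref{NS} with
$f=-\nu\Delta u+(u\cdot\nabla)u$, and Lemma \ref{le:inst} applies.
\end{proof}

\begin{remark}
Consider all smooth solutions with $\|\nabla u\|_\infty\le G$, where $G/\nu$ is large.
By Theorems \ref{th:euler}, \ref{th:bdf2} and \ref{th:nec}, the least number of scalar
measurements that can guarantee uniform convergence lies between two constant
multiples of $|\Omega|(G/\nu)^{d/2}$. Moreover, for fixed $J$ the flows in Theorem
\ref{th:nec} tend to zero in $C^\infty$ as $\nu\to0$. So no bound on finitely many
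derivatives of $u$ allows $H$ to be chosen independently of $\nu$.
\end{remark}

\subsection{The optimal constant in three dimensions}\label{sec:pipe}

Let $D$ be the annulus $1<\rho<3$ and $\Omega=D\times(\R/2\pi\mathbb Z)$. Let $I_H$ be
the orthogonal projection, in each Cartesian component, onto the eigenfunctions of the
Dirichlet Laplacian with eigenvalue at most $H^{-2}$. Then $c_0=c_I=1$.

Choose $\omega\in C_c^\infty(1,3)$ such that $|\rho\omega'|\le2$ everywhere, and
$\omega(\rho_0)=\frac12$ and $\rho_0\omega'(\rho_0)=-2$ at some point $\rho_0$. This is
possible because $\log3>\frac12$. Put
\[
\bar u=\rho\,\omega(\rho)e_\vartheta,\qquad Z=-(2\omega+\rho\omega').
\]
The rate of strain of $\bar u$ has eigenvalues $0$ and $\pm\rho\omega'/2$, so $S=1$.
Also $2\omega Z=1$ at $\rho_0$. Thus the growth rate $(2\omega Z)^{1/2}$ of Rayleigh's
centrifugal instability \cite[Chapter 3]{DR} reaches the bound $S$ given by the energy
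estimate. To turn this into a true eigenvalue we compare traces with those of a problem
with frozen coefficients, as in the theory of locally Toeplitz sequences \cite{Tilli}.

\begin{lemma}\label{le:taylor}
Let $0<\delta<1$ and $k=\lceil(\delta/\nu)^{1/2}\rceil$. If $\nu$ is small enough, then
\eqref{eig} with $u=\bar u$ and $\beta=0$ has a smooth solution with $\re\lambda>0$ of
the form
\begin{equation}\label{mode}
\phi=\rho^{-1/2}\big(X_1(k\rho)e_\rho+X_2(k\rho)e_\vartheta\big)\cos kx_3
+Y(\rho)\sin(kx_3)\,e_3 .
\end{equation}
\end{lemma}
\begin{proof}
Eliminating $Y$ and the pressure gives the classical equations for Taylor vortices.
In the variable $y=k\rho\in I=(k,3k)$ they read
\[
(\lambda+\delta_k\mathcal D)\mathcal DX_1=2\omega X_2,\qquad
(\lambda+\delta_k\mathcal D)X_2=ZX_1,\qquad
\mathcal D=1-\partial_y^2+\frac3{4y^2},
\]
with $X_1=X_1'=X_2=0$ on $\partial I$. Here $\omega$ and $Z$ are evaluated at $y/k$,
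and $\delta_k=\nu k^2\to\delta$ as $\nu\to0$. Give $\mathcal H=H_0^1(I)\times L^2(I)$
the inner product $\langle X,W\rangle=(\mathcal DX_1,W_1)+(X_2,W_2)$. The weak form is
$\lambda\langle X,W\rangle+\mathfrak a(X,W)=0$ on
$\mathcal V=H_0^2(I)\times H_0^1(I)$, where
\[
\mathfrak a(X,W)=\delta_k(\mathcal DX_1,\mathcal DW_1)+\delta_k(\mathcal DX_2,W_2)
-(2\omega X_2,W_1)-(ZX_1,W_2).
\]
So the $\lambda$ are the eigenvalues of an operator $-\delta_kA+\mathcal B$ on
$\mathcal H$. Here $A$ is positive and self-adjoint with compact resolvent, and
$\|\mathcal B\|\le C_0$ with $C_0$ independent of $k$.

Fix $z=2C_0+2$ and let $T=(z+\delta_kA-\mathcal B)^{-1}$. By the min-max principle, the
$j$th eigenvalue of each of the two diagonal blocks of $A$ is at least
$(j\pi/2k)^2$. Hence the trace norm of $T$ satisfies
\begin{equation}\label{trnorm}
\|T\|_{\rm tr}\le2\tr(z+\delta_kA)^{-1}\le Ck .
\end{equation}

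We now compute $\tr T^n$ for fixed $n\ge2$. Cut $I$ into $m=\lceil k^{1/2}\rceil$
intervals $I_i$ of length $M=2k/m$, and let
\[
\mathcal V'=\bigoplus_i(H^2\cap H_0^1)(I_i)\times H_0^1(I_i),\qquad
\mathcal V_0=\bigoplus_iH_0^2(I_i)\times H_0^1(I_i).
\]
For $\mathcal W=\mathcal V,\mathcal V',\mathcal V_0$ and $F\in\mathcal H$, let
$X=T_{\mathcal W}F\in\mathcal W$ solve
$z\langle X,W\rangle+\mathfrak a(X,W)=\langle F,W\rangle$ for all $W\in\mathcal W$,
with $\mathfrak a$ computed interval by interval. These operators are uniformly
bounded, and $T_{\mathcal V}=T$. The space $\mathcal V_0$ has codimension at most $3m$
in both $\mathcal V$ and $\mathcal V'$. By Galerkin orthogonality,
$T-T_{\mathcal V'}$ has rank at most $6m$.

Let $T'$ be obtained from $T_{\mathcal V'}$ by dropping the term $3/(4y^2)$ and
freezing $\omega$ and $Z$ at the midpoint $k\rho_i$ of each $I_i$. The coefficients
change by $O(k^{-1/2})$, so $\|T'-T_{\mathcal V'}\|\le Ck^{-1/2}$. As in
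\eqref{trnorm}, $\|T'\|_{\rm tr}\le Ck$. Writing
$T^n-T'^n=\sum_jT^j(T-T')T'^{\,n-1-j}$, we obtain
\[
|\tr T^n-\tr T'^n|\le C_n(m+k\cdot k^{-1/2})=O(k^{1/2}).
\]
In the sine bases of the intervals, $T'$ splits into $2\times2$ blocks. Their
eigenvalues are $(z-\lambda_\pm(\rho_i,j\pi/M))^{-1}$, $j\ge1$, where
\[
\lambda_\pm(\rho,\xi)=-\delta_k(1+\xi^2)
\pm\Big(\frac{2\omega(\rho)Z(\rho)}{1+\xi^2}\Big)^{1/2}.
\]
Thus $k^{-1}\tr T'^n$ is a Riemann sum. With $\delta$ in place of $\delta_k$ in
$\lambda_\pm$, we get
\[
\lim_{\nu\to0}\frac{\tr T^n}k=\mathcal J_n:=\frac1\pi\int_1^3\!\!\int_0^\infty
\sum_\pm(z-\lambda_\pm(\rho,\xi))^{-n}\,d\xi\,d\rho .
\]
Where $\omega Z\ge0$, the integrand is positive. Where $\omega Z<0$, we have
$|z-\lambda_\pm|\ge z+\delta(1+\xi^2)$. Finally $\lambda_+(\rho_0,0)=1-\delta$. Hence,
with $c,C>0$ independent of $n$,
\begin{equation}\label{Jn}
\mathcal J_n\ge c\big(z-\tfrac12(1-\delta)\big)^{-n}-Cz^{-n}.
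\end{equation}

Suppose that along a sequence $\nu\to0$ all the eigenvalues satisfied
$\re\lambda\le0$. Then all the eigenvalues of $T$ would have modulus at most $1/z$. By
Lidskii's theorem and Weyl's inequality \cite{Simon}, the trace is the sum of the
eigenvalues, and the sum of their moduli is at most the trace norm. So
$|\tr T^n|\le z^{1-n}\|T\|_{\rm tr}$, and \eqref{trnorm} would give
$\mathcal J_n\le Cz^{-n}$. This contradicts \eqref{Jn} for large $n$.
\end{proof}

For $\bar u$ and large $\beta$, condition \eqref{new} holds whenever $\nu>H^2$. The
next theorem shows that this is asymptotically the exact threshold.

\begin{theorem}\label{th:sharp}
For every $\delta<1$ there is $\nu_0>0$ such that the following holds whenever
$\nu\le\nu_0$ and $\nu\le\delta H^2$.
\begin{enumerate}
\item[(i)] For $u=\bar u$, none of the three schemes is uniformly convergent, for any
$\beta>0$ and $\mu\ge0$.
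\item[(ii)] There are two smooth solutions $u_\pm$ of \eqref{NS}, steady or periodic in
time, with the same force, such that
\[
I_Hu_+(t)=I_Hu_-(t)\ \text{ for all }t,\qquad \inf_t\|u_+(t)-u_-(t)\|_0>0 .
\]
For some $\alpha\in(0,1)$, they can be taken arbitrarily close to $\alpha\bar u$ in any
$C^j$ norm.
\end{enumerate}
\end{theorem}
\begin{proof}
In Lemma \ref{le:taylor} we have $k\ge1/H$. Eigenfunctions of the Laplacian with axial
wave number $k$ have eigenvalues larger than $k^2$. So $I_H\phi=0$ for every field of
the form \eqref{mode}. The eigenfunction of Lemma \ref{le:taylor} therefore solves
\eqref{eig} for every $\beta$, and (i) follows from Lemma \ref{le:inst}.

Replacing $\bar u$ by $\alpha\bar u$ replaces $\mathcal B$ by $\alpha\mathcal B$. For
$0\le\alpha\le1$, the eigenvalues in the closed right half-plane stay in a bounded set
and vary continuously with $\alpha$. There are none for $\alpha=0$, and there is one in
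the open half-plane for $\alpha=1$. So for some $\alpha\in(0,1)$ there is an eigenvalue
$\lambda$ with $\re\lambda=0$. Let $\phi$ be its eigenfunction, taken real if
$\lambda=0$. If $\lambda\ne0$, the real and imaginary parts of $\phi$ are linearly
independent. In both cases $\psi=\re(e^{\lambda t}\phi)$ is bounded away from zero in
$L^2$. It solves the equations linearized about $\alpha\bar u$, and $I_H\psi=0$. For
any $\epsilon>0$, both fields $u_\pm=\alpha\bar u\pm\epsilon\psi$ solve \eqref{NS} with
\[
f=-\nu\alpha\Delta\bar u+\alpha^2(\bar u\cdot\nabla)\bar u
+\epsilon^2(\psi\cdot\nabla)\psi .\qedhere
\]
\end{proof}

An algorithm that uses only $f$, $I_Hu$ and an initial guess returns the same output
for $u_+$ and $u_-$, so it cannot converge to both. The two flows also have the same
averages over all vertical prisms of height $2\pi/k$. Finally, periodicity is not
needed for the optimality of the constant.

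\begin{corollary}\label{co:sharp}
For every $\epsilon>0$ there are a smooth bounded domain in $\R^3$, with the no-slip
condition on its whole boundary, values of $\nu$ and $H$, and a smooth steady flow with
$SH^2\le(1+\epsilon)\nu$, such that the following holds. With the spectral projection
$I_H$ of this domain, for which $c_I=1$, none of the three schemes is uniformly
convergent, for any $\beta>0$ and $\mu\ge0$.
\end{corollary}
\begin{proof}
Take $1/(1+\epsilon)<\delta<1$ and $\nu=\delta/k^2$, with $k$ a large integer. The mode
\eqref{mode} and its translate in $x_3$ combine to an unstable eigenfunction
proportional to $e^{ikx_3}$. Apply Lemma \ref{le:bend} to $\bar u/\nu$ and multiply the
resulting flow by $\nu$. For large $R$ we obtain an unstable flow in $O_R$, and its
compression rate $S$ tends to $1$ as $R\to\infty$.

The Cartesian components of the eigenfunction have angular wave numbers $m-1$, $m$ and
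$m+1$. Eigenfunctions of the Laplacian in $O_R$ with these wave numbers have eigenvalues
larger than $(m-1)^2/(R+3)^2$. So the eigenfunction is unobserved for $H=(R+3)/(m-1)$,
and Lemma \ref{le:inst} applies. As $R\to\infty$, $SH^2\to1/k^2=\nu/\delta$.
\end{proof}

\section{Conclusions}\label{sec:concl}

On fine enough computational meshes, the three schemes converge uniformly in time under
the condition $S(1/\beta+c_I^2H^2/\nu)<1$, with or without grad-div stabilization. The
implicit methods allow any time step, and with cell averages the nudging parameter can
be increased without limit. The scaling $H^2\|\nabla u\|_\infty\lesssim\nu$ is necessary
for every $L^2$-bounded observation operator in two and three dimensions, and in three
dimensions the constant $1$ is optimal. In particular, although the error constants of
the grad-div method are independent of $\nu$, the resolution of the data cannot be.

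Three questions are not settled here. First, our two-dimensional examples vary on the
scale $H$, so we have not determined the best power of $\nu$ for two-dimensional flows
with bounded higher derivatives. Second, the negative results let $h\to0$ with $H$
fixed. They neither exclude nor explain the convergence observed in \cite{GN} for one
particular flow with $H=3h$. Third, we have not shown that the condition \eqref{C2} on
the computational mesh is necessary.

\end{document}
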